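\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm, stmaryrd}
\usepackage{tikz}
\usepackage{hyperref}
\SetSymbolFont{stmry}{bold}{U}{stmry}{m}{n}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ii}[1]{\llbracket #1 \rrbracket}

\title{A Short Proof of the Colored Line Ensemble Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Borodin proved that the colored height functions of a $U_q(\widehat{\mathfrak{sl}}_{n+1})$ stochastic fused vertex model are jointly distributed as the top curves of $n$ coupled line ensembles with an explicit Gibbs property. We give a short, self-contained proof that covers the fused and unfused models at once. The exit law of the vertex model is an eigenvector of a finite triangular matrix, and the theorem is the expansion of this eigenvector in a geometric series. We also prove the Yang--Baxter equation behind the eigenvector relation. Over a finite field, it comes down to the formula for the dimension of a sum of two subspaces.
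\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

A line ensemble for a growth model is a stack of random curves, the highest of which is distributed as the height function of the model. Pr\"ahofer--Spohn \cite{PS} used one to find the scaling limit of polynuclear growth. Corwin--Hammond \cite{CH} later showed how much can be deduced from a \emph{Gibbs property}, that is, an explicit rule for resampling a few of the curves given the rest. For the stochastic six-vertex model with one color, such an ensemble was obtained by Borodin--Bufetov--Wheeler \cite{BBW} and Corwin--Dimitrov \cite{CD}.

Aggarwal--Borodin \cite{AB} extended this to the colored stochastic fused vertex models of Kuniba--Mangazeev--Maruyama--Okado \cite{KMMO}. To a model with $n$ colors they attached $n$ coupled line ensembles, which have an explicit Gibbs property and whose top curves are jointly distributed as the colored height functions \cite[Theorems 4.7, 4.8, 7.7, and 7.8]{AB}. This result is the starting point for the proof by Aggarwal--Corwin--Hegde \cite{ACH} that the colored ASEP and stochastic six-vertex model converge to the Airy sheet.

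The proof in \cite{AB} introduces two families of partition functions on a half-infinite strip. It develops symmetry, branching, and Cauchy identities for them, and uses these to define a measure on sequences of colored compositions. The matching then comes from carrying a rectangle of vertices across the strip and showing that it freezes at infinity. This is done for the six-vertex weights and then again, in outline and with the help of fusion and analytic continuation, for the fused ones. The Yang--Baxter equation for the fused weights is imported from \cite{BM,BW}. An appendix to \cite{ACH} gives a shorter account of the Yang--Baxter argument, tailored to the Hall--Littlewood special case.

Here we prove the general theorem directly from the formula for the weights, in three steps.
\begin{enumerate}
\item Adding one empty line to the vertex model shows that its exit law is an eigenvector of a finite triangular matrix (Proposition \ref{eigen}).
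\item Solving this triangular system by a geometric series gives the matching, together with the normalization constant (Section \ref{ProofMain}).
\item At special parameters, a vertex shrinks a subspace at random and then enlarges it at random. This reduces the Yang--Baxter equation used in the first step to one dimension count (Section \ref{Subspaces}).
\end{enumerate}
The argument uses no symmetric functions, Cauchy identity, fusion, or quantum groups, and it quotes no earlier result. For a reader who grants the standard properties of the weights listed in Proposition \ref{weights}, the first two steps are the whole proof.

Several of the ideas have earlier sources. The first step is the one-column case of the Yang--Baxter argument in \cite{BBW,AB}, and the second replaces the freezing argument there. The formula for a fused weight as a product of two $q$-Hahn factors is due to Bosnjak--Mangazeev \cite{BM}. The idea of factoring an $R$-matrix into operators that each exchange one parameter goes back to Derkachov \cite{Der}, and was developed for the uncolored fused weights by Korotkikh \cite{Kor} (see also \cite{GK}). Our operators on flags are normalized divided powers in the realization of quantum $\mathfrak{gl}_3$ by Beilinson--Lusztig--MacPherson \cite{BLM}, where their braid relations are Verma's identities \cite[Section 39.3]{Lus}. Related descriptions of fused $R$-matrices, through Hecke algebras and through Howe duality, appear in \cite{Buf,Kuan} and \cite{DF}, respectively. We have not seen these ingredients combined into a counting proof of the Yang--Baxter equation for the colored fused weights.

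\subsection{Colored Stochastic Fused Vertex Model}

We begin with the vertex weights; general notation is collected in Section \ref{Notation}. Fix a number of colors $n \ge 1$. An \emph{arrow configuration} is a quadruple $(\bm A, \bm B; \bm C, \bm D)$ of vectors in $\mathbb{Z}_{\ge 0}^n$ with $\bm A + \bm B = \bm C + \bm D$. The four vectors count, color by color, the arrows that reach a vertex from the south and from the west, and those that leave it to the north and to the east. We abbreviate $a = |\bm A|$, $b = |\bm B|$, $d = |\bm D|$, and $p = |\bm P|$.

\begin{definition}
For $\bm 0 \le \bm P \le \bm B$, let
\begin{equation}
\label{phi}
\Phi(\bm P \mid \bm B; \xi, \eta) = \xi^{b-p} \, \frac{(\xi; q)_p (\eta/\xi; q)_{b-p}}{(\eta; q)_b} \, q^{\varphi(\bm B - \bm P, \bm P)} \prod_{c=1}^n \binom{B_c}{P_c}_q ,
\end{equation}
and let $\Phi = 0$ for other $\bm P$. The weights of an arrow configuration are
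\begin{align}
\label{u}
U_{z;r,t}(\bm A, \bm B; \bm C, \bm D) & = \sum_{\bm P} \Phi \Big( \bm P \,\Big|\, \bm B; \frac{r^2}{z}, r^2 \Big) \, \Phi \Big( \bm C - \bm P \,\Big|\, \bm A + \bm B - \bm P; \frac{t^2 z}{r^2}, t^2 z \Big); \\
\label{w}
W_{x;r,s}(\bm A, \bm B; \bm C, \bm D) & = (-s)^{-d} \, U_{x/s;r,s}(\bm A, \bm B; \bm C, \bm D).
\end{align}
\end{definition}

Inserting \eqref{phi} in \eqref{u} gives \cite[Definition 6.1]{AB} term by term. If $\bm A = \bm C = \bm 0$, only $\bm P = \bm 0$ contributes, so
\begin{equation}
\label{straight}
U_{z;r,t}(\bm 0, \bm B; \bm 0, \bm B) = t^{2b} \frac{(z;q)_b}{(t^2 z; q)_b}; \qquad W_{x;r,s}(\bm 0, \bm B; \bm 0, \bm B) = \prod_{i=0}^{b-1} \frac{q^i x - s}{1 - s q^i x}.
\end{equation}

Now fix integers $M, N \ge 1$, a function $\sigma : \ii{1,N} \to \ii{1,n}$, and $M+N$ \emph{lines}. Line $m$ has a rapidity $x_m$, a spin $r_m$, and a \emph{capacity} $R_m \in \mathbb{Z}_{>0} \cup \{\infty\}$. If $R_m$ is finite then $r_m^2 = q^{-R_m}$, and otherwise $r_m$ is free. We require that $R_1, \ldots, R_N$ be finite. Lines $1, \ldots, N$ are the rows of a rectangle, from bottom to top, and lines $N+1, \ldots, N+M$ are its columns, from right to left.

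Every weight below is regarded as a rational function of $q$, $s$, the $x_m$, and the free $r_m^2$. We evaluate these at complex numbers at which none of the weights that occur has a pole. This convention gives a meaning to the cases $s = 0$ and $q = 0$.

\begin{definition}
Let $R_j$ arrows of color $\sigma(j)$ enter row $j$ from the west, for each $j \in \ii{1,N}$, and let no arrows enter from the south. A \emph{path ensemble} extends this entrance data to a consistent choice of arrow configurations on the rectangle, in which no edge of line $m$ carries more than $R_m$ arrows. Its weight is the product of the weights $U_{x_j/x_m; r_j, r_m}$ over all crossings of a row $j$ with a column $m$. Its \emph{exit profile} is the function $\bm H : \ii{0, M+N} \to \mathbb{Z}_{\ge 0}^n$, where $\bm H(m)$ counts by color the arrows leaving the rectangle along lines $m+1, \ldots, M+N$.
\end{definition}

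These weights sum to one, by Proposition \ref{weights} below. When they are nonnegative, they define the \emph{colored stochastic fused vertex model}. The function $H_c (m) = \bm H(m)_{[c,n]}$ is its height function for colors at least $c$, read along the east and then the north side of the rectangle, as in \cite[Theorem 7.7]{AB}. The colored stochastic six-vertex model is the case when all capacities equal $1$ (see Section \ref{Examples}).

\subsection{Colored Line Ensembles}

We will build line ensembles out of functions of the same kind as $\bm H$. Define the \emph{frozen profile} $\Lambda_*(m) = \sum_{m < j \le N} R_j \bm e_{\sigma(j)}$, which is the exit profile when every arrow goes straight.

\begin{definition}
A \emph{profile} is a non-increasing function $\Lambda : \ii{0, M+N} \to \mathbb{Z}_{\ge 0}^n$ such that $\Lambda \ge \Lambda_*$, with equality at $0$ and $M+N$, and $|\Lambda(m-1) - \Lambda(m)| \le R_m$ for all $m \ge 1$. Let $\Omega$ be the finite set of profiles. A \emph{colored line ensemble} is a sequence $\bm \Lambda = (\Lambda_1 \ge \Lambda_2 \ge \cdots)$ of profiles with $\Lambda_k = \Lambda_*$ for all large $k$. Its curves are
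\[
\mathsf L_k^{(c)}(m) = \Lambda_k(m)_{[c,n]}, \qquad \text{for } c \in \ii{1,n} \text{ and } k \ge 1.
\]
\end{definition}

An arrow leaving along one of the lowest $m$ rows must have entered along one of them, so $\bm H \in \Omega$. Let $\pi(\Lambda)$ be the total weight of the path ensembles with $\bm H = \Lambda$. Only one path ensemble has $\bm H = \Lambda_*$, as one sees row by row from the bottom. Hence, by \eqref{straight},
\begin{equation}
\label{z}
\pi(\Lambda_*) = \prod_{j=1}^N \prod_{m=N+1}^{M+N} r_m^{2R_j} \frac{(x_j/x_m; q)_{R_j}}{(r_m^2 x_j / x_m; q)_{R_j}}.
\end{equation}

\begin{definition}
For profiles $\Lambda' \le \Lambda$ and $m \in \ii{1, M+N}$, let $W_m(\Lambda', \Lambda) = W_{x_m; r_m, s}(\bm A, \bm B; \bm C, \bm D)$, where
\begin{equation}
\label{abcd}
\begin{aligned}
\bm A & = \Lambda(m-1) - \Lambda'(m-1); \qquad & \bm B & = \Lambda'(m-1) - \Lambda'(m); \\
\bm C & = \Lambda(m) - \Lambda'(m); & \bm D & = \Lambda(m-1) - \Lambda(m).
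\end{aligned}
\end{equation}
Define the $\Omega \times \Omega$ matrix $T$ by $T(\Lambda', \Lambda) = \prod_{m=1}^{M+N} W_m(\Lambda', \Lambda)$ if $\Lambda' \le \Lambda$, and $T(\Lambda', \Lambda) = 0$ otherwise. Set $\lambda = T(\Lambda_*, \Lambda_*)$. If $\lambda \ne 0$, give a colored line ensemble the weight
\begin{equation}
\label{p}
\mathbb{P}[\bm \Lambda] = \pi(\Lambda_*) \prod_{k=1}^{\infty} \frac{T(\Lambda_{k+1}, \Lambda_k)}{\lambda}.
\end{equation}
\end{definition}

\subsection{The Theorem}

We can now state the result of \cite{AB}. It is proven in Section \ref{ProofMain}.

\begin{thm}
\label{main}
Assume that
\begin{equation}
\label{gap}
|T(\Lambda, \Lambda)| < |\lambda|, \qquad \text{for every profile } \Lambda \ne \Lambda_*.
\end{equation}
Then the weights \eqref{p} are absolutely summable, and
\begin{equation}
\label{match}
\sum_{\bm \Lambda : \, \Lambda_1 = \Lambda} \mathbb{P}[\bm \Lambda] = \pi(\Lambda), \qquad \text{for every } \Lambda \in \Omega.
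\end{equation}
In particular they sum to one. If they are nonnegative, the following hold under $\mathbb{P}$.
\begin{enumerate}
\item The top curves $\big(\mathsf L_1^{(1)}, \ldots, \mathsf L_1^{(n)}\big)$ have the same joint law as $(H_1, \ldots, H_n)$.
\item Let $0 \le i < j$ and $1 \le u < v \le M+N$. Condition on $\mathsf L_k^{(c)}(m)$ for all $c$ and all $(k,m) \notin \ii{i+1, j} \times \ii{u, v-1}$. The conditional probability of a colored line ensemble $\bm \Lambda$ that takes these values is proportional to
\begin{equation}
\label{gibbs}
\prod_{k = \max\{i,1\}}^{j} \, \prod_{m=u}^{v} W_m(\Lambda_{k+1}, \Lambda_k).
\end{equation}
\end{enumerate}
\end{thm}

The next three remarks check that this contains \cite[Theorems 4.7, 4.8, 7.7, and 7.8]{AB}.

\begin{rem}
The measure \eqref{p} is that of \cite[Definitions 4.6 and 7.6]{AB}, whose parameters $(y_i, t_i)$ are our $(x_{N+i}, r_{N+i})$. Indeed, that measure is a product of vertex weights over $\mathbb{Z}_{\le 0} \times \ii{1, M+N}$, divided by a constant whose reciprocal is \eqref{z}. The column $-k$ contributes $T(\Lambda_{k+1}, \Lambda_k)/\lambda$, for each $k \ge 1$. The column $0$ contributes factors $W_{x;r,0}(\bm A, \bm B; \bm A + \bm B, \bm 0)$, and these equal $1$. To see this, put $(z,t) = (x/s, s)$ in \eqref{u}. The first factor there is a polynomial in $s$, and the second is $s^d$ times a function regular at $s = 0$. So $W$ is regular at $s=0$, and we may set $s=0$ in the identity $\sum_{\bm C, \bm D} (-s)^d W = 1$ from Proposition \ref{weights}. By the same proposition, an ensemble exceeding a capacity would have a vanishing factor in \eqref{gibbs}, so nothing is lost by excluding it.
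\end{rem}

\begin{rem}
Both convergence hypotheses of \cite{AB} imply \eqref{gap}. Let $w_m(b)$ be the second expression in \eqref{straight} at $x = x_m$. Then $T(\Lambda, \Lambda) = \prod_m w_m(b_m)$, where $b_m = |\Lambda(m-1) - \Lambda(m)|$. If $\Lambda \ne \Lambda_*$, then $b_m > 0$ for some $m > N$. Otherwise all rows would be full, giving $|\Lambda| = |\Lambda_*|$ everywhere and hence $\Lambda = \Lambda_*$.

In the six-vertex case, \cite{AB} assumes $|w_m(1)| < |w_j(1)|$ for $j \le N < m$. This suffices, as $T(\Lambda, \Lambda)/\lambda$ is a nonempty product of ratios $w_m(1)/w_j(1)$. In the fused case, it assumes $|w_m(b) w_j(b')| < |w_j(R_j)|$ for $j \le N < m$ and $b' \le R_j$, unless $(b,b') = (0, R_j)$. Taking $b = 0$ or $b' = R_j$ shows that each factor $w_j(b_j)/w_j(R_j)$ or $w_m(b_m)$ of $T(\Lambda, \Lambda)/\lambda$ has modulus at most $1$, strictly so if $m > N$ and $b_m > 0$.
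\end{rem}

\begin{rem}
We have fixed four small points of notation in \cite{AB}. The spectral parameter of a fused vertex is $x_j/y_i$, as in Lemma 6.16 there, rather than $y_i/x_j$, as in Definition 6.22. The subscripts of $x$ and $y$ are interchanged in the hypothesis of that lemma. The columns must carry $y_1, \ldots, y_M$ from right to left, as the case $(M,N) = (2,1)$ already shows. Finally, the deterministic values of the curves at $0$ and $M+N$ are never resampled.
\end{rem}

\subsection{Outline}

Section \ref{Matching} states the properties of the weights that we need and deduces Theorem \ref{main} from them. Section \ref{Subspaces} proves those properties. Section \ref{Examples} specializes to the six-vertex model and recovers the $q=0$ statement \cite[Theorem 1.6]{AB}.

\subsection{Notation}
\label{Notation}

We write $\ii{i,j} = [i,j] \cap \mathbb{Z}$. The coordinate vectors of $\mathbb{Z}^n$ are $\bm e_1, \ldots, \bm e_n$, and $\bm e_0 = \bm 0$. For $\bm X, \bm Y \in \mathbb{Z}^n$, we set $\bm X_{[c,n]} = X_c + \cdots + X_n$, $|\bm X| = \bm X_{[1,n]}$, and $\varphi(\bm X, \bm Y) = \sum_{c < c'} X_c Y_{c'}$. Inequalities between vectors, or between functions, are entrywise. We use $(\xi;q)_k = \prod_{i=0}^{k-1} (1 - \xi q^i)$. The Gaussian binomial $\binom{l}{h}_q$ is a polynomial in $q$, which counts the $h$-dimensional subspaces of $\mathbb{F}_q^l$ when $q$ is prime. Matrices act on row vectors, so products are read from left to right.

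\section{Proof of the Matching and the Gibbs Property}
\label{Matching}

In this section we prove Theorem \ref{main}. The properties of the weights are stated in Section \ref{YB}, turned into an eigenvector relation in Section \ref{Eigenvector}, and applied in Section \ref{ProofMain}.

\subsection{Yang--Baxter Equation}
\label{YB}

Consider a list of lines, each with a rapidity, a spin, and a vector counting its arrows. Suppose that the lines in positions $i$ and $i+1$ have parameters $(x,r)$ and $(y,t)$, and carry $\bm B$ and $\bm A$. Let $\check U_i$ be the matrix that crosses them. It exchanges their parameters and leaves $\bm C$ and $\bm D$ in positions $i$ and $i+1$, with weight $U_{x/y;r,t}(\bm A, \bm B; \bm C, \bm D)$. Clearly $\check U_i$ and $\check U_j$ commute if $|i-j| \ge 2$.

The following facts are known \cite{KMMO,BM,BW}; we prove them in Section \ref{Subspaces}.

\begin{prop}
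\label{weights}
The following hold as statements about rational functions of the parameters.
\begin{enumerate}
\item We have $\sum_{\bm C, \bm D} U_{z;r,t}(\bm A, \bm B; \bm C, \bm D) = 1$.
\item We have $\check U_1 \check U_2 \check U_1 = \check U_2 \check U_1 \check U_2$.
\item The product $(t^2 z; q)_{a+b} \, U_{z;r,t}(\bm A, \bm B; \bm C, \bm D)$ is a Laurent polynomial in $q, z, r^2, t^2$. It vanishes if $r^2 = q^{-R}$ and $b \le R < d$, and also if $t^2 = q^{-R}$ and $a \le R < |\bm C|$.
\end{enumerate}
\end{prop}

By the third part, the first two remain valid after substituting $r_m^2 = q^{-R_m}$, and a line that starts within its capacity stays within it.

\subsection{The Exit Law as an Eigenvector}
\label{Eigenvector}

The next proposition is the only place where the Yang--Baxter equation is used.

\begin{prop}
\label{eigen}
We have $\pi T = \lambda \pi$.
\end{prop}

\begin{figure}
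\begin{center}
\begin{tikzpicture}[>=stealth, scale=.55]
\foreach \o in {0,10}{
  \foreach \j in {1,2,3}{
    \draw[->] (\o-.8,\j) -- (\o+4.9,\j) node[right, scale=.7]{$\j$};
  }
  \foreach \i/\m in {1/6,2/5,3/4}{
    \draw[->] (\o+\i,-.8) -- (\o+\i,4.9) node[above, scale=.7]{$\m$};
  }
}
\draw[->, very thick, blue, rounded corners] (4,-.8) node[below]{$\star$} -- (4,4) -- (-.8,4);
\draw[->, very thick, blue, rounded corners] (14,-.8) node[below]{$\star$} -- (14,0) -- (10,0) -- (10,4) -- (9.2,4);
\node[scale=1.5] at (7.4,2) {$=$};
\end{tikzpicture}
\end{center}
\caption{\label{figure} The two sides of Proposition \ref{eigen}, for $M=N=3$. The extra line $\star$ enters and leaves empty.}
\end{figure}

\begin{proof}
This is an identity of rational functions, so we may treat the parameters as indeterminates. Let $\ell = R_1 + \cdots + R_N$ be the number of arrows. Add an empty line $\star$, whose rapidity and spin both equal $s$, and list the incoming lines as
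\[
N, \ldots, 1, \quad M+N, \ldots, N+1, \quad \star.
\]
The rectangle is the product of crossings that moves the columns past the rows, producing the order $M+N, \ldots, 1, \star$. We may move $\star$ to the front of the list either after these crossings or before them; see Figure \ref{figure}. The two products of matrices are equal, by one use of the Yang--Baxter equation for each vertex of the rectangle. Fix $\Lambda \in \Omega$. We compare the weights with which $\star$ leaves empty and each line $m$ leaves with $\Lambda(m-1) - \Lambda(m)$.

Suppose $\star$ moves last. The rectangle produces an exit profile $\Lambda'$ with weight $\pi(\Lambda')$. Then $\star$ crosses lines $1, \ldots, M+N$ in turn, and arrow conservation forces the configurations \eqref{abcd}. Their values of $d$ sum to $\ell$, so by \eqref{w} the total weight is $(-s)^{\ell} \sum_{\Lambda'} \pi(\Lambda') T(\Lambda', \Lambda)$.

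Suppose $\star$ moves first. It crosses the empty columns with weight $1$, and then crosses the rows. Since it leaves empty, all $\ell$ arrows continue along the rows, and by the capacities each row stays full. So $\star$ is empty throughout, and each row keeps its own arrows. These crossings have weight $(-s)^{\ell} \lambda$. The rectangle now receives its original entrance data, and contributes $\pi(\Lambda)$.
\end{proof}

\subsection{Proof of the Theorem}
\label{ProofMain}

It remains to solve the linear system in Proposition \ref{eigen}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega^{\circ} = \Omega \setminus \{\Lambda_*\}$. Write $S$ for the restriction of $T/\lambda$ to $\Omega^{\circ} \times \Omega^{\circ}$. Write $\pi^{\circ}$ and $\theta$ for the restrictions to $\Omega^{\circ}$ of the row vectors $\pi$ and $T(\Lambda_*, \cdot)/\lambda$. Proposition \ref{eigen} gives $\pi^{\circ} = \pi(\Lambda_*) \theta + \pi^{\circ} S$.

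The matrix $S$ is triangular for any linear order extending $\le$, and by \eqref{gap} its diagonal entries have modulus less than $1$. The same is true of its entrywise absolute value. Hence
\[
\pi^{\circ} = \pi(\Lambda_*) \, \theta (1 - S)^{-1} = \sum_{K=1}^{\infty} \pi(\Lambda_*) \, \theta S^{K-1},
\]
and the series converges absolutely even when the matrix products are expanded. The $K$-th term, evaluated at $\Lambda$, is the total weight \eqref{p} of the colored line ensembles with $\Lambda_1 = \Lambda$ and $\Lambda_K \ne \Lambda_{K+1} = \Lambda_*$. This proves \eqref{match} for $\Lambda \ne \Lambda_*$. The only ensemble with $\Lambda_1 = \Lambda_*$ is the constant one, and its weight is $\pi(\Lambda_*)$. So \eqref{match} holds for all $\Lambda$, and the first assertion follows.

For the second, note that $\Lambda_k(m)$ enters only the factors $W_{m'}(\Lambda_{k'+1}, \Lambda_{k'})$ of \eqref{p} with $k' \in \{k-1, k\}$ and $m' \in \{m, m+1\}$. Thus the conditioning fixes every factor other than those in \eqref{gibbs}.
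\end{proof}

\begin{rem}
Applying \eqref{match} to $(\Lambda_K, \Lambda_{K+1}, \ldots)$ shows that $(\Lambda_1, \ldots, \Lambda_K)$ has law $\pi(\Lambda_K) \prod_{k<K} T(\Lambda_{k+1}, \Lambda_k)/\lambda$. So $(\Lambda_k)$ is a Markov chain on $\Omega$, started from $\pi$, which steps from $\Lambda$ to $\Lambda'$ with probability $\pi(\Lambda') T(\Lambda', \Lambda) / (\lambda \pi(\Lambda))$. Chains of this kind for the columns of a random partition were found by Fulman \cite{Ful} and Evans \cite{Ev}.
\end{rem}

\section{Random Subspaces and the Yang--Baxter Equation}
\label{Subspaces}

In this section we prove Proposition \ref{weights}. We split a crossing into two moves in Section \ref{Moves}, interpret $\Phi$ through random subspaces in Section \ref{Types}, and verify the relations between the moves in Section \ref{ProofRelations}.

\subsection{Exchanging One Parameter}
\label{Moves}

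Give a line with rapidity $x$ and spin $r$ the two labels $(\alpha, \beta) = (x, x/r^2)$. Consider three lines, where the one in position $i$ has labels $(\alpha_i, \beta_i)$ and carries $\bm X_i$.

\begin{definition}
For $i \in \{1,2\}$, define the following two matrices. The labels in their weights are read before the move.
\begin{enumerate}
\item The move $E_i$ exchanges $\alpha_i$ and $\alpha_{i+1}$. It keeps $\bm P$ in position $i$ and sends $\bm X_i - \bm P$ to position $i+1$, with weight $\Phi(\bm P \mid \bm X_i; \alpha_{i+1}/\beta_i, \alpha_i/\beta_i)$.
\item The move $F_i$ exchanges $\beta_i$ and $\beta_{i+1}$. It sends $\bm P$ from position $i+1$ to position $i$, with weight $\Phi(\bm P \mid \bm X_{i+1}; \beta_i/\beta_{i+1}, \alpha_{i+1}/\beta_{i+1})$.
\end{enumerate}
\end{definition}

With $(z, r^2, t^2) = (\alpha_i/\alpha_{i+1}, \alpha_i/\beta_i, \alpha_{i+1}/\beta_{i+1})$, the definition \eqref{u} says exactly that $\check U_i = E_i F_i$. The next lemma is proven in Section \ref{ProofRelations}.

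\begin{lem}
\label{relations}
The rows of $E_i$ and $F_i$ sum to one. Moreover, for all $i, j \in \{1,2\}$,
\begin{equation}
\label{ef}
E_i F_j = F_j E_i; \qquad E_1 E_2 E_1 = E_2 E_1 E_2; \qquad F_1 F_2 F_1 = F_2 F_1 F_2.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{weights}]
The first part is immediate. For the second, \eqref{ef} gives
\[
\check U_1 \check U_2 \check U_1 = (E_1 E_2 E_1)(F_1 F_2 F_1) = (E_2 E_1 E_2)(F_2 F_1 F_2) = \check U_2 \check U_1 \check U_2.
\]
For the third, writing $\check U_1 = F_1 E_1$ gives a second formula for the weights,
\begin{equation}
\label{u2}
U_{z;r,t}(\bm A, \bm B; \bm C, \bm D) = \sum_{\bm P} \Phi(\bm P \mid \bm A; t^2 z/r^2, t^2) \, \Phi(\bm C \mid \bm B + \bm P; t^2, t^2 z).
\end{equation}
By \eqref{phi}, the formulas \eqref{u} and \eqref{u2} show that there are Laurent polynomials $Q$ and $Q'$ with
\[
(t^2 z; q)_{a+b} \, U_{z;r,t}(\bm A, \bm B; \bm C, \bm D) = \frac{(r^2;q)_d}{(r^2;q)_b} \, Q = \frac{(t^2;q)_{|\bm C|}}{(t^2;q)_a} \, Q'.
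\]
The two denominators are coprime, so the left side is a Laurent polynomial. The two numerators give the vanishing statements.
\end{proof}

\subsection{The Type of a Random Subspace}
\label{Types}

Let $q$ be prime, and let $\mathbb{V}$ be a finite-dimensional vector space over $\mathbb{F}_q$ with a filtration $G_0 \subseteq G_1 \subseteq \cdots \subseteq G_n = \mathbb{V}$. The \emph{type} $\tau(V) \in \mathbb{Z}_{\ge 0}^n$ of a subspace $V$ has entries
\[
\tau(V)_c = \dim (V \cap G_c) - \dim (V \cap G_{c-1}), \qquad c \in \ii{1,n}.
\]
If $V \subseteq V' \subseteq V''$, then $V''/V$ is filtered by the images of the spaces $V'' \cap G_c$. Such an image meets $V'/V$ in the image of $V' \cap G_c$, so $V'/V$ has type $\tau(V') - \tau(V)$.

\begin{lem}
\label{type}
Suppose $\mathbb{V}$ has dimension $l$ and type $\bm B$, and let $b \le h \le l - b$. A uniformly random $h$-dimensional subspace of $\mathbb{V}$ has type $\bm P$ with probability $\Phi(\bm P \mid \bm B; q^{-h}, q^{-l})$.
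\end{lem}

\begin{proof}
We may assume $\bm 0 \le \bm P \le \bm B$. Build a subspace $V$ of type $\bm P$ by choosing $V \cap G_0, V \cap G_1, \ldots$ in turn. There are $\binom{l-b}{h-p}_q$ choices for $V \cap G_0$. For $c \ge 1$, we choose the image of $V \cap G_c$ in $G_c/G_{c-1}$, in $\binom{B_c}{P_c}_q$ ways. We then choose a linear map from this image to $G_{c-1}/(V \cap G_{c-1})$, a space of dimension $(l-b) - (h-p) + \sum_{1 \le c' < c} (B_{c'} - P_{c'})$. So the probability is
\[
q^{p(l-b-h+p)} \binom{l-b}{h-p}_q \binom{l}{h}_q^{-1} \cdot q^{\varphi(\bm B - \bm P, \bm P)} \prod_{c=1}^n \binom{B_c}{P_c}_q .
\]
Since $\prod_{i=0}^{k-1} (q^{m-i} - 1) = q^{mk - \binom{k}{2}} (q^{-m}; q)_k$, we have
\[
\binom{l-b}{h-p}_q \binom{l}{h}_q^{-1} = q^{hp + (l-h)(b-p) - lb + p(b-p)} \, \frac{(q^{-h};q)_p (q^{h-l};q)_{b-p}}{(q^{-l};q)_b}.
\]
The exponent here equals $-h(b-p) - p(l-b-h+p)$, which gives \eqref{phi}.
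\end{proof}

\subsection{Proof of the Relations}
\label{ProofRelations}

We now lift the moves to random moves on flags, where the relations can be seen by counting.

\begin{proof}[Proof of Lemma \ref{relations}]
Fix the total number $\kappa$ of arrows. Each assertion is then a finite set of identities between rational functions of $q$ and the six labels. It is enough to check them when $q$ is prime and the initial labels are $(\alpha_i, \beta_i) = (q^{\mathsf a_i}, q^{\mathsf b_i})$, for integers
\[
\mathsf a_1 < \mathsf a_2 < \mathsf a_3 < \mathsf b_1 < \mathsf b_2 < \mathsf b_3
\]
with consecutive gaps larger than $\kappa$. Indeed, no denominator vanishes at such a point. These points are also Zariski dense, since for each prime the first label and the five consecutive ratios range independently over infinite sets.

Consider flags $0 = V_0 \subset V_1 \subset V_2 \subset V_3 = \mathbb{V}$ with $\dim V_i/V_{i-1} = \mathsf b_i - \mathsf a_i$, and let position $i$ carry $\bm X_i = \tau(V_i) - \tau(V_{i-1})$. Every initial $(\bm X_1, \bm X_2, \bm X_3)$ arises in this way. To see this, take a basis adapted to a flag, color the basis vectors of its $i$-th block according to $\bm X_i$, give the remaining ones color $0$, and let $G_c$ be spanned by the vectors of color at most $c$.

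Define moves on flags as follows, in terms of the current exponents.
\begin{enumerate}
\item The move $E_i$ lowers $\dim V_i$ by $\mathsf a_{i+1} - \mathsf a_i$, replacing $V_i$ with a uniformly random subspace between $V_{i-1}$ and $V_i$. It then exchanges $\mathsf a_i$ and $\mathsf a_{i+1}$.
\item The move $F_i$ raises $\dim V_i$ by $\mathsf b_{i+1} - \mathsf b_i$, replacing $V_i$ with a uniformly random subspace between $V_i$ and $V_{i+1}$. It then exchanges $\mathsf b_i$ and $\mathsf b_{i+1}$.
\end{enumerate}
Both preserve the rule $\dim V_i/V_{i-1} = \mathsf b_i - \mathsf a_i$, and the stated differences are positive at every step of the words in \eqref{ef}. Apply Lemma \ref{type} to $V_i/V_{i-1}$ with $h = \mathsf b_i - \mathsf a_{i+1}$, and to $V_{i+1}/V_i$ with $h = \mathsf b_{i+1} - \mathsf b_i$. It shows that, from any flag, these moves change $(\bm X_1, \bm X_2, \bm X_3)$ according to the matrices $E_i$ and $F_i$. So the rows of these matrices sum to one, and it suffices to prove \eqref{ef} for the moves on flags.

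The number of choices in a move depends only on dimensions. Hence all sequences of choices in a given word, which we call \emph{routes}, are equally likely. We therefore need only show that the two words in each relation have equally many routes from a flag $(V_i)$ to a flag $(V_i')$, where the latter has the final dimensions.

For $E_1 F_2$ and $F_2 E_1$, there is one route if $V_1' \subseteq V_1$ and $V_2 \subseteq V_2'$, and none otherwise. For $E_2 F_1$ and $F_1 E_2$, there is one route if $V_1 \subseteq V_1'$ and $V_2' \subseteq V_2$, and none otherwise.

In each remaining word, one subspace changes twice, and a route is determined by its intermediate value $X$. Use the following notation, in which the exponents are the initial ones.
\[
\begin{array}{cc|cccc|c}
\text{first word} & \text{second word} & V^- & Y & Y' & V^+ & g \\ \hline
E_i F_i & F_i E_i & V_{i-1} & V_i & V_i' & V_{i+1} & \mathsf b_i - \mathsf a_{i+1} \\
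E_1 E_2 E_1 & E_2 E_1 E_2 & V_1' & V_1 & V_2' & V_2 & \mathsf a_3 - \mathsf a_2 \\
F_1 F_2 F_1 & F_2 F_1 F_2 & V_1 & V_1' & V_2 & V_2' & \mathsf b_2 - \mathsf b_1
\end{array}
\]
Neither word has a route unless $Y$ and $Y'$ both lie between $V^-$ and $V^+$. If they do, the routes of the first and second words correspond, respectively, to the subspaces $X$ with
\[
V^- \subseteq X \subseteq Y \cap Y', \quad \dim X/V^- = g; \qquad \text{and} \qquad Y + Y' \subseteq X \subseteq V^+, \quad \dim V^+/X = g.
\]
For example, $E_1 E_2 E_1$ shrinks $V_1$ to $X$, then $V_2$ to $V_2' \supseteq X$, and then $X$ to $V_1'$. The word $E_2 E_1 E_2$ shrinks $V_2$ to $X \supseteq V_1$, then $V_1$ to $V_1'$, and then $X$ to $V_2'$.

In all three rows of the table, $\dim Y + \dim Y' = \dim V^- + \dim V^+$. Since also $\dim Y + \dim Y' = \dim (Y \cap Y') + \dim (Y + Y')$, the spaces $(Y \cap Y')/V^-$ and $V^+/(Y+Y')$ have the same dimension $e$. Both words therefore have $\binom{e}{g}_q$ routes.
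\end{proof}

\section{Examples}
\label{Examples}

In this section we take every capacity equal to $1$, and write out the weights in Theorem \ref{main}. We then set $q = s = 0$.

\subsection{The Six-Vertex Case}

Let $r^2 = q^{-1}$. If $\bm B = \bm 0$, the sum \eqref{u} has one term. If $\bm B = \bm e_i$ with $i \ge 1$, it has the two terms $\bm P = \bm e_i$ and $\bm P = \bm 0$, whose first factors are $\frac{1-qz}{z(1-q)}$ and $\frac{z-1}{z(1-q)}$. Adding them, we find for $i, j \in \ii{0,n}$ that
\begin{equation}
\label{l}
(1 - sx) \, W_{x;r,s}(\bm A, \bm e_i; \bm C, \bm e_j) =
\begin{cases}
1 - s x q^{a}, & i = j = 0; \\
1 - s^2 q^{a}, & i > j = 0; \\
x (1 - q^{A_j}) q^{\bm A_{[j+1,n]}}, & i < j; \\
(x - s q^{A_j}) q^{\bm A_{[j+1,n]}}, & i = j > 0; \\
s (1 - q^{A_j}) q^{\bm A_{[j+1,n]}}, & i > j > 0.
\end{cases}
\end{equation}
These are the weights $L_{x;s}$ of \cite[Definition 2.1]{AB}. Now also let $t^2 = q^{-1}$, and regard an empty edge as having color $0$. By \eqref{w} and \eqref{l}, under $U_{x/y;r,t}$ two arrows of distinct colors both go straight with probability $\frac{x-y}{x-qy}$ if the horizontal color is larger, and $\frac{q(x-y)}{x-qy}$ if it is smaller. This is the colored stochastic six-vertex model. Its line ensembles are \emph{simple}, meaning that every curve has steps in $\{0,-1\}$. So Theorem \ref{main} gives \cite[Theorems 4.7 and 4.8]{AB}.

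\subsection{The Case $q=0$}

All of the above weights are regular at $q = s = 0$, where we obtain \cite[Theorem 1.6]{AB}. Below we set $\mathsf L_k^{(n+1)} = 0$.

\begin{cor}
Let $q = s = 0$. Give every row the rapidity $x$ and every column the rapidity $y$, where $0 < y < x$. Then $\mathbb{P}$ is a probability measure on simple colored line ensembles, whose top curves have the law of $(H_1, \ldots, H_n)$. Almost surely, for all $c$, $k$, and $m \ge 1$,
\begin{equation}
\label{rule}
\mathsf L_k^{(c+1)}(m) > \mathsf L_{k+1}^{(c+1)}(m) \quad \Longrightarrow \quad \mathsf L_k^{(c)}(m-1) - \mathsf L_k^{(c)}(m) = \mathsf L_k^{(c+1)}(m-1) - \mathsf L_k^{(c+1)}(m).
\end{equation}
Let $1 \le i \le j$ and $1 \le u \le v < M+N$, with $N \notin \ii{u,v}$. Given the values of the curves for $(k,m) \notin \ii{i,j} \times \ii{u,v}$, the law of $\bm \Lambda$ is uniform on the simple colored line ensembles that take these values and satisfy \eqref{rule}.
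\end{cor}

\begin{proof}
By \eqref{l}, the weight $W_m(\Lambda_{k+1}, \Lambda_k)$ vanishes if $\bm D = \bm e_c$ for some $c \ge 1$ with $\bm C_{[c+1,n]} > 0$, and otherwise equals $x_m^d$. By \eqref{abcd}, it thus vanishes exactly when \eqref{rule} fails at $(k,m)$ for some $c$. So \eqref{p} becomes
\[
\mathbb{P}[\bm \Lambda] = \Big( 1 - \frac{y}{x} \Big)^{MN} \prod_{k=1}^{\infty} \Big( \frac{y}{x} \Big)^{\mathsf L_k^{(1)}(N)}
\]
if \eqref{rule} always holds, and $\mathbb{P}[\bm \Lambda] = 0$ otherwise. Since $y < x$, the hypothesis \eqref{gap} is satisfied, and Theorem \ref{main} gives the first claim. The displayed formula gives the other two, as the conditioning fixes every $\mathsf L_k^{(1)}(N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
A.~Aggarwal and A.~Borodin.
\newblock Colored line ensembles for stochastic vertex models.
\newblock arXiv:2402.06868, 2024.

\bibitem{ACH}
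A.~Aggarwal, I.~Corwin, and M.~Hegde.
\newblock Scaling limit of the colored {ASEP} and stochastic six-vertex models.
\newblock arXiv:2403.01341, 2024.

\bibitem{BLM}
A.~A. Beilinson, G.~Lusztig, and R.~MacPherson.
\newblock A geometric setting for the quantum deformation of $GL_n$.
\newblock {\em Duke Math. J.}, 61(2):655--677, 1990.

\bibitem{BBW}
A.~Borodin, A.~Bufetov, and M.~Wheeler.
\newblock Between the stochastic six vertex model and {H}all--{L}ittlewood processes.
\newblock arXiv:1611.09486, 2016.

\bibitem{BW}
A.~Borodin and M.~Wheeler.
\newblock Colored stochastic vertex models and their spectral theory.
\newblock {\em Ast\'erisque}, 437, 2022.

\bibitem{BM}
G.~Bosnjak and V.~V. Mangazeev.
\newblock Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$.
\newblock {\em J. Phys. A}, 49(49):495204, 2016.

\bibitem{Buf}
A.~Bufetov.
\newblock Interacting particle systems and random walks on {H}ecke algebras.
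\newblock arXiv:2003.02730, 2020.

\bibitem{CD}
I.~Corwin and E.~Dimitrov.
\newblock Transversal fluctuations of the {ASEP}, stochastic six vertex model, and {H}all--{L}ittlewood {G}ibbsian line ensembles.
\newblock {\em Comm. Math. Phys.}, 363(2):435--501, 2018.

\bibitem{CH}
I.~Corwin and A.~Hammond.
\newblock Brownian {G}ibbs property for {A}iry line ensembles.
\newblock {\em Invent. Math.}, 195(2):441--508, 2014.

\bibitem{DF}
R.~Dalipi and G.~Felder.
\newblock Howe duality and dynamical {W}eyl group.
\newblock arXiv:2208.13055, 2022.

\bibitem{Der}
S.~E. Derkachov.
\newblock Factorization of $R$-matrix and {B}axter's $Q$-operator.
\newblock arXiv:math/0507252, 2005.

\bibitem{Ev}
S.~N. Evans.
\newblock Elementary divisors and determinants of random matrices over a local field.
\newblock {\em Stochastic Process. Appl.}, 102(1):89--102, 2002.

\bibitem{Ful}
J.~Fulman.
\newblock A probabilistic proof of the {R}ogers--{R}amanujan identities.
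\newblock {\em Bull. London Math. Soc.}, 33(4):397--407, 2001.

\bibitem{GK}
S.~Gavrilova and S.~Korotkikh.
\newblock Reflection equations and {L}ittlewood identities for spin {H}all--{L}ittlewood and $q$-{W}hittaker functions.
\newblock arXiv:2610.36644, 2026.

\bibitem{Kor}
S.~Korotkikh.
\newblock Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-{W}hittaker polynomials.
\newblock {\em Selecta Math. (N.S.)}, 30, 2024.

\bibitem{Kuan}
J.~Kuan.
\newblock Stochastic {B}axterisation of a fused {H}ecke algebra.
\newblock arXiv:2012.11564, 2020.

\bibitem{KMMO}
A.~Kuniba, V.~V. Mangazeev, S.~Maruyama, and M.~Okado.
\newblock Stochastic $R$ matrix for $U_q(A_n^{(1)})$.
\newblock {\em Nuclear Phys. B}, 913:248--277, 2016.

\bibitem{Lus}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Birkh\"auser, Boston, 1993.

\bibitem{PS}
M.~Pr\"ahofer and H.~Spohn.
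\newblock Scale invariance of the {PNG} droplet and the {A}iry process.
\newblock {\em J. Statist. Phys.}, 108:1071--1106, 2002.

\end{thebibliography}

\end{document}
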